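# Model-free selective inference for randomized group lasso estimators in proportional dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional selective inference is developed for randomized group lasso estimators when the number of covariates $p$ is comparable to, or larger than, the sample size $n$, and the fitted model may be dense. No regression model is assumed, and the covariates need not be Gaussian. Gaussian corrections for selection can fail in this regime. We replace them by one explicit weight per observation: the ratio of the densities of the randomized solution without and with that observation. The weights exactly remove the selection bias from the estimating equation for any population mean that is chosen after inspecting the solution. For smooth Lipschitz losses and every convex penalty, the resulting pivot is standard normal conditionally on the whole solution, up to an average error $n^{-1/2+o(1)}$, whenever $p=o(n\log n)$. This gives Wald intervals with asymptotically exact conditional coverage. Their length is of order $n^{-1/2}$ when $p=O(n)$ and the covariates are sub-Gaussian. The intervals remain valid when $p$ is a small multiple of $n\log n$. When $p$ is a large multiple of $n\log n$, there are targets for which no procedure does better than ignoring the data.

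## 1 Introduction

A confidence interval loses its guarantee when its target is chosen with the data that are used to compute it. One remedy is simultaneous inference (Berk et al., 2013). Another is to condition on the outcome of the selection (Lee et al., 2016; Fithian et al., 2014). Adding noise to the selection step makes the conditional approach more powerful and less dependent on Gaussian errors (Tian and Taylor, 2018; Panigrahi, 2023). Neufeld et al. (2026) review the subject.

Our starting point is the work of Huang, Pirenne, Panigrahi and Claeskens (2023). They derive an approximate post-selection likelihood for the group lasso with a general loss and a Gaussian perturbation of the objective, for fixed $p$. They leave growing $p$ open. In doing so, they point to the breakdown of classical logistic regression theory when $p/n$ does not vanish (Sur and Candès, 2019), and to the difficulty of correcting for selection in high dimensions.

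The usual conditional methods for general losses pass through a Gaussian approximation of the score or of an estimator. This is the case for the likelihood just mentioned, for the linearization of Shen et al. (2026), and for the score thinning of Perry et al. (2026), which builds on Rasines and Young (2023). When $p$ is proportional to $n$, such an approximation is inadequate. The solution then carries a non-negligible amount of information about each single observation. Data splitting stays valid (Rinaldo et al., 2019), but it fits the model to only part of the sample.

In this paper we correct for selection without approximating the distribution of the score. Our contributions are the following.

1. We give closed-form weights that make estimating equations exactly unbiased conditionally on the randomized solution, together with an exactly unbiased estimator of their conditional variance. These identities hold for every $n$ and $p$, every data distribution and every convex penalty.
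2. We prove a conditional Berry–Esseen bound. For smooth Lipschitz losses it yields asymptotically exact Wald intervals when $p\le\gamma n\log n$, for a constant $\gamma>0$. There is no condition on sparsity, on the curvature of the loss or on the tuning parameters. The target may depend on the solution in an arbitrary, unstable way.
3. We show that the order $n\log n$ cannot be improved by any method.

To our knowledge, these are the first model-free conditional guarantees after a full-sample penalized fit whose size may be proportional to $n$.

Several ingredients have precedents. The density of a randomized optimizer is used by Chaudhuri et al. (2011) and Tian Harris et al. (2016). The logarithm of our weight is, up to sign, the per-instance privacy loss computed by Redberg and Wang (2021). Reweighting by a leave-one-out density ratio appears in Bayesian cross-validation (Gelfand et al., 1992) and in residual analysis for point processes (Stoyan and Grabarnik, 1991; Baddeley et al., 2005). Our normal approximation starts from a Stein coupling in the sense of Chen and Röllin (2010), and the lower bound adapts a coding idea of Elder (2016). The new step is to show that the weighted sum has a normal conditional law although the conditional law of the sample is dependent and far from Gaussian. Results on risk estimation by cross-validation (Rahnama Rad and Maleki, 2020; Bayle et al., 2020) are of a different kind, since they do not condition on the fit.

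Section 2 sets up the problem and gives a first example. Section 3 introduces the weights and states the normal approximation. Section 4 contains the intervals and the lower bound. Section 5 treats regression coefficients and losses with unbounded derivative, and Section 6 concludes. Proofs are in the Appendix.

## 2 Notation and estimation framework

### 2.1 Randomized selection

Let $Z_i=(x_i,y_i)$, $i=1,\dots,n$, be independent with common distribution $P$, where $x_i\in\mathbb R^p$. We write $Z$ for the sample, $Z_{-k}$ for the sample without $Z_k$, $X$ for the design matrix, and $Pf=\int f\,dP$. The symbol $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm.

The loss $\rho(\eta;y)$ is convex and twice continuously differentiable in $\eta$, with derivatives $\rho'$ and $\rho''$. We solve

$$
\widehat\beta=\operatorname*{argmin}_{\beta\in\mathbb R^p}\Big\{\sum_{i=1}^n\rho(x_i^\top\beta;y_i)+\operatorname{pen}(\beta)+\frac{\mu}{2}|\beta|^2-\omega^\top\beta\Big\},\qquad \omega\sim N_p(0,n\Omega). \tag{1}
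$$

Here $\omega$ is independent of the data, $\Omega$ is a non-random positive definite matrix, and $\operatorname{pen}$ is a non-random closed proper convex function. The ridge parameter $\mu>0$ guarantees a unique solution and may be arbitrarily small.

The group lasso has $\operatorname{pen}(\beta)=\sum_g\lambda_g|\beta_g|$, and we write $E$ for its set of nonzero coordinates. Apart from scaling and the ridge term, (1) is then the problem studied by Huang et al. (2023).

The solution is characterized by

$$
\omega=\sum_{i=1}^n x_i\rho'(x_i^\top\widehat\beta;y_i)+\mu\widehat\beta+\widehat s,\qquad \widehat s\in\partial\operatorname{pen}(\widehat\beta). \tag{2}
$$

We condition on $T=\widehat\beta+\widehat s$. This vector determines both $\widehat\beta$ and $\widehat s$, because $\widehat\beta$ is the value of the proximal map of $\operatorname{pen}$ at $T$. For the group lasso it therefore determines the selected groups, their coefficients, and the subgradient at the other groups.

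After seeing $T$, the analyst chooses a function $f_T$ of one observation. The target is

$$
\theta_T=Pf_T,
$$

the mean of $f_T$ at a new observation. The rule $(t,z)\mapsto f_t(z)$ is only required to be measurable and bounded. Examples are the prediction error of the fitted model and the importance of a selected group. Regression coefficients are treated in Section 5. Coverage conditional on $T$ implies coverage conditional on any function of $T$, such as $E$.

### 2.2 A first example

Take the linear loss $\rho(\eta;y)=-\eta$, covariates $x_i\sim N_p(0,I)$ and $\Omega=I$. Knowing $T$ is then equivalent to knowing $c=\omega+\sum_ix_i$. Choose $f_T(x)=\cos(c^\top x/|c|)$, so that $\theta_T=e^{-1/2}$.

For fixed $c$, this function is uncorrelated with $x$. A method that treats $\sum_if(x_i)$ and the score as jointly Gaussian would regard them as independent, and would make no correction. In fact, given $c$, each $x_i$ is normal with mean $c/(2n)$ and covariance $\{1-1/(2n)\}I$. Hence

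$$
\mathbb E[f_T(x_i)\mid T]=e^{-1/2+1/(4n)}\cos\{|c|/(2n)\},\qquad |c|/(2n)\approx\sqrt{p/(2n)}.
$$

The conditional standard deviation of the sample mean is at most $n^{-1/2}$. The bias has order $p/n$ for $1\ll p\le n$, so it dominates once $p\gg\sqrt n$. In proportional dimensions the Gaussian correction is not even consistent.

## 3 Methodology

### 3.1 The density of the solution

Let $\beta_t=\operatorname{argmin}_\beta\{|t-\beta|^2/2+\operatorname{pen}(\beta)\}$. This map is 1-Lipschitz and is the gradient of a convex function. At almost every $t$ it therefore has a symmetric derivative $D_t$ with $0\preceq D_t\preceq I$. At other points we set $D_t=0$. For $z=(x,y)$, define

$$
\begin{aligned}
g_t(z)&=(n\Omega)^{-1/2}x\,\rho'(x^\top\beta_t;y), & c_t&=(n\Omega)^{-1/2}(\mu\beta_t+t-\beta_t),\\
v_t(z)&=\rho''(x^\top\beta_t;y)^{1/2}D_t^{1/2}x, & M_t&=I-D_t+\mu D_t\succ0 .
\end{aligned}
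$$

**Proposition 3.1.** *Solve (1) with a fixed finite list of observations $z=(z_i)$ in place of the sample, keeping the law of $\omega$. Then $T$ has the Lebesgue density*

$$
q(t\mid z)=\det(n\Omega)^{-1/2}\,\phi_p\Big(c_t+\sum_ig_t(z_i)\Big)\det\Big(M_t+\sum_iv_t(z_i)v_t(z_i)^\top\Big),
$$

*where $\phi_p$ is the standard normal density on $\mathbb R^p$.*

### 3.2 Leave-one-out weights

Write $g_i=g_T(Z_i)$, and let $\widetilde X$ have rows $v_T(Z_i)^\top$. By (2), $c_T+\sum_ig_i=(n\Omega)^{-1/2}\omega$. Define

$$
\Gamma_{ij}=g_i^\top g_j,\qquad \zeta_i=g_i^\top(n\Omega)^{-1/2}\omega,\qquad G_i=\exp(\zeta_i-\Gamma_{ii}/2),
$$

$$
Q=I_n-\widetilde X(M_T+\widetilde X^\top\widetilde X)^{-1}\widetilde X^\top=(I_n+\widetilde XM_T^{-1}\widetilde X^\top)^{-1}.
$$

Proposition 3.1 and the matrix determinant lemma give our weights:

$$
W_i=\frac{q(T\mid Z_{-i})}{q(T\mid Z)}=G_iQ_{ii}. \tag{3}
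$$

They require no refitting. For the group lasso, put $\Delta=\operatorname{diag}\{\rho''(x_i^\top\widehat\beta;y_i)\}$ and $\widehat u_g=\widehat\beta_g/|\widehat\beta_g|$. Then

$$
I_n-Q=\Delta^{1/2}X_E\Big[X_E^\top\Delta X_E+\mu I+\operatorname{bd}\Big\{\frac{\lambda_g}{|\widehat\beta_g|}(I-\widehat u_g\widehat u_g^\top)\Big\}\Big]^{-1}X_E^\top\Delta^{1/2},
$$

where $\operatorname{bd}$ is the block-diagonal matrix over the selected groups. Thus $Q_{ii}$ is one minus a leverage.

For $a\in\mathbb R^n$, define the quadratic form

$$
\mathcal V(a)=\sum_{i,j=1}^na_ia_j\big\{(1-e^{-\Gamma_{ij}})Q_{ii}Q_{jj}+e^{-\Gamma_{ij}}Q_{ij}^2\big\}.
$$

Our estimating function and its variance estimator are

$$
S(\theta)=\sum_{i=1}^nW_i\{f_T(Z_i)-\theta\},\qquad V(\theta)=\mathcal V(a)\ \text{ with }\ a_i=G_i\{f_T(Z_i)-\theta\}.
$$

**Proposition 3.2.** *For every $k$ and every function $H$ for which the expectation exists,*

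$$
\mathbb E\big[W_k\{f_T(Z_k)-\theta_T\}H(T,Z_{-k})\mid T\big]=0. \tag{4}
$$

*In particular, subject to integrability, $\mathbb E[S(\theta_T)\mid T]=0$ and $\mathbb E[S(\theta_T)^2\mid T]=\mathbb E[V(\theta_T)\mid T]$.*

For fixed $p$, the expansion $W_i\approx1+\zeta_i$ recovers the linear correction used in Gaussian thinning. In proportional dimensions $\zeta_i$, $\Gamma_{ii}$ and $1-Q_{ii}$ can all be of order one, and the expansion is no longer accurate.

### 3.3 Conditional normal approximation

To avoid assuming that the conditional variance is bounded away from zero, we add a small independent perturbation. Fix $0<\varepsilon\le1$, let $U\sim N(0,1)$ be independent of everything else, and set

$$
\sigma^2(\theta)=\max\{V(\theta)/n+\varepsilon^2,\ \varepsilon^2/2\},\qquad \Pi=\frac{S(\theta_T)/\sqrt n+\varepsilon U}{\sigma(\theta_T)}.
$$

We may let $\varepsilon\to0$. If $V(\theta_T)/n$ is bounded away from zero in probability, Slutsky's lemma then allows the perturbation to be dropped from the asymptotic statements.

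**Assumption 3.1.** $|\rho'(\eta;y)|\le1$ for all $\eta$ and $y$.

This covers the logistic loss, smoothed quantile losses and smooth versions of Huber's loss. Another Lipschitz constant can be absorbed by rescaling the objective.

**Assumption 3.2.** For a constant $C_0$, the vector $\bar x=\Omega^{-1/2}x$ satisfies one of the following conditions.

- (a) $\|\mathbb E\bar x\bar x^\top\|\le C_0$, and $|\bar x|^2\le C_0p$ almost surely.
- (b) $\mathbb E\exp\{(v^\top\bar x)^2/C_0\}\le2$ for all unit vectors $v$.

The randomization is thus on the scale of the score, as in Huang et al. (2023). Nothing is assumed about the law of $y$ given $x$.

Suppose that $|f_t|\le B$ for all $t$, where $B\ge1$, and define the observable quantities

$$
\kappa=\max_i\Gamma_{ii},\qquad R=2B(1+\|\Gamma\|)\exp\big(\kappa+\max_i|\zeta_i|\big).
$$

**Theorem 3.3.** *Let $n\ge2$ and $d(T)=\sup_\tau|\mathbb P(\Pi\le\tau\mid T)-\Phi(\tau)|$.*

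*(i) There is an absolute constant $C$ such that, for every loss, penalty and distribution,*

$$
d(T)\le\frac{C\sqrt{\log n}}{\varepsilon^4\sqrt n}\,\mathbb E[R^C\mid T]\quad\text{almost surely}.
$$

*(ii) Under Assumptions 3.1 and 3.2, there are $C$ and $n_0$ depending only on $C_0$ such that, for $n\ge n_0$ and $p\le n\log n$,*

$$
\mathbb E\,d(T)\le\frac{(B\log n)^C}{\varepsilon^4\sqrt n}\exp\Big\{C\sqrt{\frac{p\log n}{n}}\Big\}.
$$

The bound in (ii) is $n^{-1/2+o(1)}$ when $p=o(n\log n)$ and $B/\varepsilon=n^{o(1)}$. It is uniform over penalties, ridge parameters and rules $t\mapsto f_t$. By Markov's inequality, the outcomes $T$ at which the approximation is poor have small total probability.

## 4 Inference using the weights

The root of $S$ is the weighted mean $\widehat\theta=\sum_iW_if_T(Z_i)/\sum_iW_i$. With $\overline W=n^{-1}\sum_iW_i$, our interval is

$$
\mathcal I=\widehat\theta+\frac{\varepsilon U}{\sqrt n\,\overline W}\ \pm\ z_{1-\alpha/2}\,\widehat{\mathrm{se}},\qquad \widehat{\mathrm{se}}=\frac{\sigma(\widehat\theta)}{\sqrt n\,\overline W}. \tag{5}
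$$

In the asymptotic statements, everything except $C_0$ and $\alpha$ may depend on $n$.

**Theorem 4.1.** *Let Assumptions 3.1 and 3.2 hold. There is $\gamma>0$, depending only on $C_0$, such that the following hold if $p\le\gamma n\log n$, $B\le n^\gamma$ and $n^{-\gamma}\le\varepsilon\le1$.*

*(i) $\mathbb E\,\big|\mathbb P(\theta_T\in\mathcal I\mid T)-(1-\alpha)\big|\to0$.*

*(ii) If $\sup_tPf_t^4=O(1)$, then $n\,\widehat{\mathrm{se}}^2=O_P\{(1+\|\Gamma\|)e^{Cp/n}\}$, where $C$ depends only on $C_0$.*

*(iii) If in addition $p=o(n)$, $\|\Gamma\|=O_P(1)$ and $\varepsilon\to0$, then*

$$
n\,\widehat{\mathrm{se}}^2\le(1+\|\Gamma\|)\operatorname{Var}_P(f_T)+o_P(1).
$$

We have $\|\Gamma\|=O_P(1+p/n)$ under Assumption 3.2(b), and $\|\Gamma\|=O_P\{1+(p/n)\log n\}$ under Assumption 3.2(a). For sub-Gaussian covariates and $p=O(n)$, the length of $\mathcal I$ is therefore $O_P(n^{-1/2})$.

Part (iii) gives a comparison with data splitting. Huang et al. (2023) match a split that uses a fraction $r$ for selection by taking $\Omega$ to be $(1-r)/r$ times the covariance of the score. If the empirical second moment of the fitted scores estimates this covariance consistently, then $1+\|\Gamma\|\to1/(1-r)$. In that case (iii) says that, for every $p=o(n)$, our interval is asymptotically no longer than the one based on the held-out sample.

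The next result shows that the range of dimensions in Theorem 4.1 has the right order. It applies even if only marginal coverage is required.

**Theorem 4.2.** *Let $\rho(\eta;y)=-\eta$, $\Omega=I$ and $p\ge112\,n\log n$. Let the penalty and $\mu>0$ be arbitrary. There are a rule $t\mapsto f_t$ with values in $[0,1]$, and a finite family $\mathcal P_n$ of distributions satisfying Assumption 3.2(a) with an absolute constant $C_0$, with the following property. Suppose that an interval computed from the data, $\omega$ and independent randomness covers $\theta_T$ with probability at least $1-\alpha$ under every member of $\mathcal P_n$. Then its expected length is at least $1-\alpha-o(1)$ under some member of $\mathcal P_n$.*

Length $1-\alpha$ is attained without looking at the data, by reporting $[0,1]$ with probability $1-\alpha$ and the empty set otherwise.

## 5 Applications and extensions

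### 5.1 Prediction error and importance of selected groups

If $f_T$ is a bounded prediction loss of $\widehat\beta$, then (5) is an interval for the test error of the fitted model, without a test set. If $f_T$ is the increase in that loss when a selected group is set to zero, the target measures the importance of that group, in the spirit of Rinaldo et al. (2019). The group may be chosen from $T$, for example as the one with the largest coefficients.

### 5.2 Regression coefficients after selection

Let $m_t(\vartheta;z)$ be convex and twice differentiable in a finite-dimensional parameter $\vartheta$. Suppose that $|\nabla m_t|\le B$, that the Frobenius norm of $\nabla^2m_t$ is at most $B$, and that $\nabla^2m_t$ is $B$-Lipschitz in $\vartheta$ for this norm. Suppose also that there is $\vartheta_t^*$ with

$$
P\nabla m_t(\vartheta^*_t;\cdot)=0,\qquad H_t=P\nabla^2m_t(\vartheta^*_t;\cdot)\succeq I/B .
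$$

Let $\widehat\vartheta$ minimize $\sum_iW_im_T(\vartheta;Z_i)$, and let $\widehat H$ be the weighted mean of the Hessians at $\widehat\vartheta$. For a coordinate $j$, which may depend on $T$, put $\widehat f(z)=-e_j^\top\widehat H^{-1}\nabla m_T(\widehat\vartheta;z)$.

**Proposition 5.1.** *Under the conditions of Theorem 4.1, with a smaller $\gamma$ if necessary, part (i) of that theorem holds for the target $\vartheta^*_{T,j}$ when in (5) we replace $\widehat\theta$ by $\widehat\vartheta_j$, and $V(\widehat\theta)$ by $\mathcal V(a)$ with $a_i=G_i\widehat f(Z_i)$.*

The choice $m_T(\vartheta;z)=\rho(x_E^\top\vartheta;y)$ gives the target of Huang et al. (2023). For bounded covariate entries, a loss with three bounded derivatives and a well-conditioned population Hessian, the proposition allows $|E|$ to be a small power of $n$. When the fit is dense, it applies to any submodel of that size chosen from $T$. The fitted contribution of all other groups may enter that submodel as an offset.

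Coefficients of the entire dense model can be handled when $\Sigma=\mathbb Exx^\top$ is known. The $j$th least squares coefficient in the selected model is the mean of

$$
f_T(z)=y\,e_j^\top\Sigma_{E,E}^{-1}x_E,
$$

whatever the size of $E$. Suppose that $y$ is bounded, $x$ is sub-Gaussian and $\|\Sigma^{-1}\|$ is bounded. Truncating $f_T$ at $\log n$ then changes its mean by $o(1/n)$, so Theorem 4.1 applies.

If moreover $x$ is centered Gaussian, Gaussian integration by parts shows that the population logistic coefficient vector in the selected model is a positive multiple of the least squares one. We thus obtain conditionally valid tests of nullity and of sign for selected logistic coefficients, with $|E|$ proportional to $n$ and without assuming that the logistic model holds.

### 5.3 Losses with unbounded derivative

**Proposition 5.2.** *Let Assumption 3.2 hold and let $p\le n/2$. Suppose that there is $L_n\ge1$ such that, with probability tending to one,*

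$$
\max_i|\rho'(x_i^\top\widehat\beta;y_i)|\le L_n\quad\text{and}\quad P\{z:|\rho'(x^\top\widehat\beta;y)|>L_n\}\le1/n .
$$

*There is $\gamma>0$, depending only on $C_0$, such that Theorem 4.1(i) holds without Assumption 3.1 if $L_n^2(p+\log n)\le\gamma n\log n$ and $L_n,\,B,\,1/\varepsilon\le n^\gamma$.*

As an example, take the least squares group lasso with $\Omega=I$, sub-Gaussian $x$ and $y$, and $\mu$ of order $n$. By (2), $\mu|\widehat\beta|\le|\omega+X^\top y|$. Hence $\widehat\beta$ and its leave-one-out versions are bounded with probability tending to one. Comparing objective values shows that each fitted residual is no larger in absolute value than the corresponding leave-one-out residual. We may therefore take $L_n$ of order $\sqrt{\log n}$, and the intervals are valid when $p/n$ is below a positive constant.

## 6 Discussion

Conditional inference after a Gaussian perturbation of the objective does not require a Gaussian approximation of the score. An exact reweighting is available, and it supports model-free inference up to dimensions of order $n\log n$, the largest order possible for arbitrary targets.

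There are limitations. We condition on the whole solution, so we do not obtain the further gain in power that data carving draws from conditioning on less. The matrix $\Omega$ is not estimated from the same sample. We have not optimized the constants or studied the method numerically. Finally, we do not give intervals for the coefficients of a selected model of size proportional to $n$ when the covariate distribution is unknown. This problem, and the sharp constant in the threshold $n\log n$, remain open.

## A Appendix: Proofs

The constant $C$ may change from line to line. We write $A\lesssim A'$ if $A\le CR^CA'$ with an absolute constant $C$. The entrywise product is denoted by $\circ$, and $v_-=\max(-v,0)$. Put $J_{ij}=e^{-\Gamma_{ij}}$ and $N_{ij}=1-J_{ij}$.

### A.1 Auxiliary results

**Lemma A.1 (Deleting one observation).** *Let $a\in\mathbb R^n$, $\xi_i=a_iQ_{ii}$, $S=\sum_i\xi_i$ and $V=\mathcal V(a)$. Put $u_k=Qe_k/\sqrt{Q_{kk}}$. Define $S^{(k)}$ and $V^{(k)}$ by replacing $a_i$ with $a_iJ_{ik}$, and $Q$ with $Q-u_ku_k^\top$.*

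*(i) If $a_i=G_i\psi_T(Z_i)$ for a function $\psi$, then $S^{(k)}$ and $V^{(k)}$ are the values of $S$ and $V$ computed from $Z_{-k}$ at the same $T$. In particular, they are functions of $(T,Z_{-k})$.*

*(ii) $\sum_k\xi_k(S-S^{(k)})=V$.*

*(iii) $|V|\le(1+\|\Gamma\|)e^\kappa\sum_ia_i^2Q_{ii}\le R|a|^2$.*

*(iv) If $\max_i|a_i|\le R$, then*

$$
\max_k|S-S^{(k)}|\lesssim\sqrt n,\qquad \sum_k|\xi_k|(S-S^{(k)})^2\lesssim n,\qquad \sum_k|\xi_k|\,|V-V^{(k)}|\lesssim n .
$$

*Proof.* Schur's inequality (Horn and Johnson, 1991, Section 5.5) states that $\|A\circ A'\|\le(\max_iA_{ii})\|A'\|$ when $A$ is positive semidefinite. The $m$th entrywise power of $\Gamma$ is positive semidefinite, with diagonal at most $\kappa^m$. Expanding the exponential therefore gives

$$
\|N\|\le e^\kappa\|\Gamma\|,\qquad \|J\circ Q\|\le e^\kappa,\qquad \max_{i,j}J_{ij}\le e^\kappa .
$$

Since $0\prec Q\preceq I$, we have $Q^2\preceq Q$. Hence

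$$
\sum_jQ_{ij}^2\le Q_{ii}\le1,\qquad |u_k|\le1 .
$$

(i) Deleting $Z_k$ at fixed $T$ subtracts $g_k$ from $c_T+\sum_jg_j$, which multiplies $G_i$ by $J_{ik}$. It also deletes row and column $k$ of $Q^{-1}$, which replaces $Q$ by its Schur complement $Q-u_ku_k^\top$. Row and column $k$ of the latter matrix vanish, so the index $k$ may be left in all sums.

(ii) The deletion decreases $\xi$ by the vector $d_k$ with entries

$$
d_{ki}=\xi_iN_{ik}+a_iJ_{ik}u_{ki}^2 .
$$

Consequently,

$$
S-S^{(k)}=(N\xi)_k+\sum_ia_iJ_{ik}u_{ki}^2. \tag{6}
$$

Multiply by $\xi_k=a_kQ_{kk}$, use $Q_{kk}u_{ki}^2=Q_{ik}^2$, and sum over $k$.

(iii) Write $V=\xi^\top N\xi+\mathbf 1^\top A\mathbf 1$, where $A_{ij}=a_ia_jJ_{ij}Q_{ij}^2$. The first term is at most $\|N\|\sum_ia_i^2Q_{ii}$ in absolute value. By $2|a_ia_j|\le a_i^2+a_j^2$, the second is at most $e^\kappa\sum_ia_i^2Q_{ii}$ in absolute value.

(iv) Put $w=N\xi$. Then $|\xi|\lesssim\sqrt n$ and $|w|\lesssim\sqrt n$. The last sum in (6) is $\lesssim1$ in absolute value, which proves the first two bounds. For the third, we treat the two terms of $V$ separately.

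The term $\xi^\top N\xi$ decreases by $2d_k^\top w-d_k^\top Nd_k$. Each column of $N$ has norm at most $\|N\|$, so $|d_k|\lesssim1$ and $|d_k^\top Nd_k|\lesssim1$. Furthermore,

$$
d_k^\top w=\{N(\xi\circ w)\}_k+\sum_ia_iJ_{ik}u_{ki}^2w_i .
$$

It follows that

$$
\sum_k|\xi_k|\,|d_k^\top w|\le|\xi|\,\|N\|\,|\xi\circ w|+R^2e^\kappa\sum_i|w_i|\sum_kQ_{ik}^2\lesssim n .
$$

We change the term $\mathbf 1^\top A\mathbf 1$ in two steps. The absolute row sums of the symmetric matrix $A$ are $\lesssim1$, so $\|A\|\lesssim1$ and $|A\mathbf 1|\lesssim\sqrt n$. Replacing $a_i$ by $a_i'=a_iJ_{ik}$ turns the term into $(\mathbf 1-Ne_k)^\top A(\mathbf 1-Ne_k)$. The change is

$$
-2(NA\mathbf 1)_k+e_k^\top NANe_k .
$$

Here the second part is $\lesssim1$ in absolute value, and

$$
\sum_k|\xi_k|\,|(NA\mathbf 1)_k|\le|\xi|\,\|N\|\,|A\mathbf 1|\lesssim n .
$$

Next, replacing $Q$ by $Q-u_ku_k^\top$ gives the further change

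$$
-2(a'\circ u_k)^\top(J\circ Q)(a'\circ u_k)+\sum_{i,j}a_i'a_j'J_{ij}u_{ki}^2u_{kj}^2 ,
$$

which is $\lesssim1$ in absolute value because $|u_k|\le1$. Since $\sum_k|\xi_k|\lesssim n$, adding these contributions proves the third bound. ∎

**Lemma A.2 (Moments of $R$).** *Let Assumptions 3.1 and 3.2 hold, and let $p\le n\log n$. For each $r\ge1$ there are $C$ and $n_0$, depending only on $r$ and $C_0$, such that for $n\ge n_0$*

$$
\mathbb ER^r\le(B\log n)^C\exp\{C\sqrt{p\log n/n}\}.
$$

*The same holds if (1) is solved with $n+1$ observations and the same law of $\omega$.*

*Proof.* Let $K=X(n\Omega)^{-1}X^\top$ and $\bar\kappa=\max_iK_{ii}$. Assumption 3.1 gives

$$
\kappa\le\bar\kappa,\qquad\|\Gamma\|\le\|K\|,\qquad|\zeta_i|\le|x_i^\top(n\Omega)^{-1}\omega| . \tag{7}
$$

The right-hand sides do not involve the solution. Given $X$, the variable $x_i^\top(n\Omega)^{-1}\omega$ is centered normal with variance $K_{ii}$. By Gaussian concentration of the maximum,

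$$
\mathbb E\big[e^{r\max_i|\zeta_i|}\mid X\big]\le\exp\big\{r\sqrt{2\bar\kappa\log(2n)}+r^2\bar\kappa/2\big\}.
$$

For $s\ge0$, with probability at least $1-2e^{-s}$,

$$
\bar\kappa\le C\,\frac{p+\log n+s}{n},\qquad
\|K\|\le\begin{cases}C\{1+(p/n)(\log p+s)\}&\text{under (a)},\\ C\{1+(p+s)/n\}&\text{under (b)}.\end{cases} \tag{8}
$$

Under (a), the first bound is immediate and the second is the matrix Chernoff inequality (Tropp, 2012). Under (b), both follow from Markov's inequality and a $1/2$-net of the sphere with at most $5^p$ points. For the second, use $\mathbb E\exp\{\sum_i(v^\top\bar x_i)^2/C_0\}\le2^n$.

Integrate these tails, apply the Cauchy–Schwarz inequality, and note that $p/n\le\sqrt{p\log n/n}$. This gives the claim. An additional observation changes only the constants. ∎

**Lemma A.3 (The sum of the weights).** *Let $R_+$ be the value of $R$ when (1) is solved with $n+1$ observations. There is an absolute constant $C$ such that, for every $\eta>0$,*

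$$
\mathbb P(\overline W\le\eta)\le2\eta+\frac{C\,\mathbb ER_+^C}{\eta^2n^2}.
$$

*Proof.* Work with $n+1$ observations, and apply Lemma A.1 with $a_i=G_i$. Then $\xi_i=W_i$, and $S$ is the sum of the weights.

Multiplication by $W_k$ turns the density $q(t\mid Z)$ into $q(t\mid Z_{-k})$. By Lemma A.1(i), $\mathbb E[W_k\mathbf 1\{S^{(k)}\le\eta n\}]$ therefore equals the probability that $\overline W\le\eta$ in the experiment with $n$ observations.

Distinguishing the cases $S\le2\eta n$ and $S>2\eta n$, we find

$$
\sum_kW_k\mathbf 1\{S^{(k)}\le\eta n\}\le2\eta n+(\eta n)^{-2}\sum_kW_k(S-S^{(k)})^2 .
$$

Take expectations, use Lemma A.1(iv), and divide by $n+1$. ∎

### A.2 Proofs of main results

#### A.2.1 Proof of Proposition 3.1

The map $t\mapsto(\beta_t,t-\beta_t)$ is a bijection from $\mathbb R^p$ onto the graph of $\partial\operatorname{pen}$. Since (1) has a unique solution for every $\omega$, equation (2) shows that

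$$
\Psi(t)=\sum_ix_i\rho'(x_i^\top\beta_t;y_i)+\mu\beta_t+t-\beta_t
$$

is a bijection of $\mathbb R^p$ with $\Psi(T)=\omega$. It is locally Lipschitz.

Put $L=\sum_i\rho''(x_i^\top\beta_t;y_i)x_ix_i^\top+(\mu-1)I$. For almost every $t$, the derivative of $\Psi$ is $I+LD_t$, and

$$
\det(I+LD_t)=\det(I+D_t^{1/2}LD_t^{1/2})=\det\Big(M_t+\sum_iv_t(z_i)v_t(z_i)^\top\Big)>0 .
$$

The change-of-variables formula for injective locally Lipschitz maps gives the stated density. ∎

#### A.2.2 Proof of Proposition 3.2

Let $q_n(t)=\int q(t\mid z)\,dP^n(z)$. Given $T=t$, the sample has density $q(t\mid z)/q_n(t)$ with respect to $P^n$. By (3) and Fubini's theorem,

$$
\mathbb E[W_k\psi_T(Z_k)H(T,Z_{-k})\mid T=t]=\frac{P\psi_t}{q_n(t)}\int q(t\mid z_{-k})H(t,z_{-k})\,dP^{n-1}(z_{-k}). \tag{9}
$$

Taking $\psi_t=f_t-\theta_t$ proves (4), and the choice $H=1$ gives the conditional mean of $S(\theta_T)$.

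With $a_i=G_i\{f_T(Z_i)-\theta_T\}$, Lemma A.1(ii) gives $S^2-V=\sum_k\xi_kS^{(k)}$. Each summand has conditional mean zero by (4) and Lemma A.1(i). ∎

For later use, integrating (9) with $H=1$ shows that

$$
\mathbb E[W_k\psi_T(Z_k)]\le\sup_tP\psi_t\qquad\text{for }\psi\ge0. \tag{10}
$$

#### A.2.3 Proof of Theorem 3.3

Part (ii) follows from part (i) and Lemma A.2. For part (i), write $\mathbb E_T$ for expectation given $T$. We may assume that $\mathbb E_TR^C<\infty$ for a sufficiently large absolute $C$, which makes all the terms below integrable. Write $\delta=Cn^{-1/2}\mathbb E_TR^C$, where $C$ may be enlarged finitely many times.

Use Lemma A.1 with $a_i=G_i\{f_T(Z_i)-\theta_T\}$, so that $|a_i|\le R$. Put

$$
s=S/\sqrt n,\qquad v=V/n,\qquad s_k=S^{(k)}/\sqrt n,\qquad v_k=V^{(k)}/n .
$$

**Step 1. An approximate Stein identity.** By (4), for any function $F$ of at most linear growth,

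$$
\mathbb E_T[sF(s,v)]=n^{-1/2}\sum_k\mathbb E_T\big[\xi_k\{F(s,v)-F(s_k,v_k)\}\big]. \tag{11}
$$

Split the difference as

$$
\{F(s,v)-F(s_k,v)\}+\{F(s_k,v)-F(s_k,v_k)\}.
$$

Suppose that $F$ is $L$-Lipschitz in $v$ and that $|\partial_s^2F|\le L$. Expand the first bracket around $s$. By Lemma A.1(ii), the linear terms sum to $v\,\partial_sF(s,v)$. Lemma A.1(iv) bounds the quadratic remainders and the second bracket. We obtain

$$
\big|\mathbb E_T[sF(s,v)-v\,\partial_sF(s,v)]\big|\le L\delta. \tag{12}
$$

**Step 2. The variance estimator is rarely very negative.** Let $\eta=\varepsilon^2/2$ and $\chi(v)=\min(v_-/\eta,1)$. Apply (11) with $F(s,v)=s\chi(v)$. The first bracket equals $(s-s_k)\chi(v)$. The second is at most $|s_k|\,|v-v_k|/\eta$ in absolute value, and $|s_k|\lesssim1+|s|$ by Lemma A.1(iv). Hence

$$
\mathbb E_T[(s^2-v)\chi(v)]\le C\eta^{-1}n^{-1/2}\,\mathbb E_T[R^C(1+|s|)].
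$$

By Proposition 3.2 and Lemma A.1(iii), $\mathbb E_Ts^2=\mathbb E_Tv\le\mathbb E_TR^3$. The Cauchy–Schwarz inequality thus bounds the right side by $\delta/\eta$. Since $(s^2-v)\chi(v)\ge(v+\eta)_-$, we conclude that

$$
\mathbb E_T(v+\eta)_-\le2\delta/\varepsilon^2. \tag{13}
$$

**Step 3. Studentization.** Let $\varphi$ be the bounded solution of

$$
\varphi'(w)-w\varphi(w)=\mathbf 1\{w\le\tau\}-\Phi(\tau).
$$

It satisfies $|\varphi|\le1$ and $|\varphi'|\le1$ (Chen et al., 2011, Lemma 2.3).

We also have $|w\varphi'(w)|\le1+|\tau|$. This is clear for $|w|\le|\tau|$. For $|w|>|\tau|$, the explicit solution gives $|\varphi'(w)|\le1-|w|\,m(|w|)$, where $m$ is Mills' ratio. The last expression is at most $1/(1+w^2)$.

Let $\sigma^2=\max(v+\varepsilon^2,\varepsilon^2/2)$, and define

$$
F(s,v)=\sigma^{-1}\,\mathbb E_U\,\varphi\{(s+\varepsilon U)/\sigma\},
$$

where the expectation is over $U$ only. Then $|\partial_sF|\le\sigma^{-2}\le2/\varepsilon^2$, and Gaussian integration by parts gives $|\partial_s^2F|\le2/\varepsilon^3$. The derivative of $F$ with respect to $\sigma$ is at most $(2+|\tau|)/\sigma^2$ in absolute value. Thus $F$ is $C(1+|\tau|)\varepsilon^{-3}$-Lipschitz in $v$.

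We have $\mathbb E_U\varphi'(\Pi)=\sigma^2\partial_sF$. Another integration by parts gives $\mathbb E_U[\Pi\varphi(\Pi)]=sF+\varepsilon^2\partial_sF$. Since $\sigma^2-\varepsilon^2=v+(v+\eta)_-$,

$$
\mathbb P(\Pi\le\tau\mid T)-\Phi(\tau)=\mathbb E_T[v\,\partial_sF-sF]+\mathbb E_T[(v+\eta)_-\,\partial_sF].
$$

By (12) and (13), this is at most $C(1+|\tau|)\delta/\varepsilon^4$ in absolute value. Use this bound for $|\tau|\le\sqrt{2\log n}$. Outside this range, monotonicity of distribution functions adds at most $1/n$. This proves (i). ∎

#### A.2.4 Proof of Theorem 4.1

Write $O_*(r_n)$ for a quantity that is $O_P(r_nn^{C\sqrt\gamma})$, with $C$ depending only on $C_0$. We take $\gamma\le1$ small enough that $C\sqrt\gamma<1/4$ for the finitely many such constants that occur.

By Lemma A.2, each of the moments of $R$ that we use is at most $n^{C\sqrt\gamma}$ for large $n$. In particular, $R=O_*(1)$. Lemma A.3 gives $1/\overline W=O_P(1)$.

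(i) Proposition 3.2 and Lemma A.1(iii) give $\mathbb ES(\theta_T)^2\le n\,\mathbb ER^3$. Therefore

$$
\widehat\theta-\theta_T=S(\theta_T)/(n\overline W)=O_*(n^{-1/2}).
$$

By Lemma A.1(iii), the symmetric matrix of $\mathcal V$ has norm at most $R$. Consequently,

$$
|V(\widehat\theta)-V(\theta_T)|/n\le2R^3|\widehat\theta-\theta_T|=O_*(n^{-1/2}). \tag{14}
$$

Since $\sigma^2\ge n^{-2\gamma}/2$, it follows that $\sigma(\widehat\theta)/\sigma(\theta_T)\to1$ in probability.

The event $\theta_T\in\mathcal I$ is the event $|\Pi|\le z_{1-\alpha/2}\,\sigma(\widehat\theta)/\sigma(\theta_T)$. Hence, for every $h\in(0,1)$,

$$
\mathbb E\big|\mathbb P(\theta_T\in\mathcal I\mid T)-(1-\alpha)\big|\le2\,\mathbb Ed(T)+C_\alpha h+\mathbb P\big\{|\sigma(\widehat\theta)/\sigma(\theta_T)-1|>h\big\}.
$$

Apply Theorem 3.3(ii), and then let $h\downarrow0$.

(ii) Put $\bar f_i=f_T(Z_i)-\theta_T$. By Lemma A.1(iii),

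$$
|V(\theta_T)|\le(1+\|\Gamma\|)e^\kappa\sum_iW_iG_i\bar f_i^2. \tag{15}
$$

Since $W_i\le G_i\le e^{|\zeta_i|}$, the last sum is at most

$$
\Big(\sum_iW_i\bar f_i^4\Big)^{1/2}\Big(\sum_ie^{3|\zeta_i|}\Big)^{1/2}.
$$

By (10), $\sum_iW_i\bar f_i^4=O_P(n)$. By (7), $\mathbb E[e^{3|\zeta_i|}\mid X]\le2e^{9\bar\kappa/2}$. By (8), $\bar\kappa\le Cp/n+o_P(1)$. Combining these bounds with (14) and $1/\overline W=O_P(1)$ proves (ii).

(iii) Now $\bar\kappa\to0$ in probability. By (7), both $n^{-1}\sum_i|G_i-1|$ and $n^{-1}\sum_iG_i(G_i-1)^2$ tend to zero in probability. Since $\operatorname{tr}(I-Q)\le p=o(n)$, we get $\overline W\to1$ in probability. The Cauchy–Schwarz inequality and (10) give

$$
n^{-1}\sum_iW_iG_i\bar f_i^2=n^{-1}\sum_iW_i\bar f_i^2+o_P(1).
$$

The second-moment bound from part (i), applied to the function $(f_T-\theta_T)^2$, shows that the right side equals $\overline W\operatorname{Var}_P(f_T)+o_P(1)$. Substitute this into (15) and use (14). ∎

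#### A.2.5 Proof of Theorem 4.2

We use the first $p_0=\lceil112\,n\log n\rceil$ covariates and set the others to zero. Choose a prime $\ell\in[n^3,2n^3]$, and identify the field $\mathbb F_\ell$ with $\{0,\dots,\ell-1\}$. To each label $a\in\mathbb F_\ell^2$, assign an independent uniform vector $x(a)\in\{-1,1\}^{p_0}$.

For a polynomial $\pi$ over $\mathbb F_\ell$ of degree at most $n$, let $P_\pi$ be the law of $(x(a),a)$, where $a=(u,\pi(u))$ and $u$ is uniform. The label plays the role of the response, which the loss ignores. Let $\mathcal P_n$ be the family of these laws, and draw $\pi$ uniformly.

**Step 1. The design assumption.** For large $n$ we have $p_0\le\ell$. An $\ell\times p_0$ matrix of independent signs then has squared norm at most $C\ell$, except with probability $e^{-\ell}$. A union bound over the $\ell^{n+1}$ polynomials shows that, with probability tending to one, every $P_\pi$ satisfies Assumption 3.2(a) with an absolute constant.

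**Step 2. The solution reveals the sample.** By (2), $T$ determines $c=\omega+\sum_ix_i$. The sampled values $u_1,\dots,u_n$ are distinct with probability $1-O(1/n)$. Given such labels,

$$
x(a)^\top c=p_0\mathbf 1\{a\text{ is sampled}\}+\text{noise},
$$

where the noise is centered and sub-Gaussian with variance proxy $2np_0$. It reaches $p_0/2$ in absolute value with probability at most $2e^{-p_0/(16n)}\le2n^{-7}$.

There are at most $4n^6$ labels. Thus $\{a:x(a)^\top c>p_0/2\}$ is the set of sampled labels with probability $1-O(1/n)$. By Markov's inequality, we can fix the vectors $x(a)$ so that Step 1 holds and this recovery succeeds with probability $1-o(1)$, averaged over $\pi$.

**Step 3. The target.** Suppose that the recovered set consists of $n$ labels with distinct first coordinates $u_1,\dots,u_n$. Otherwise, put $f_T=0$. The polynomials of degree at most $n$ through these labels are

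$$
\pi_k(u)=\pi_0(u)+k\prod_i(u-u_i),\qquad k\in\mathbb F_\ell,
$$

where $\pi_0$ is the interpolant of degree less than $n$. Each label $(u,w)$ with $u\notin\{u_1,\dots,u_n\}$ lies on the graph of exactly one $\pi_k$. At such a label set $f_T=k/\ell$, and at all other labels set $f_T=0$.

When recovery succeeds,

$$
\theta_T=(1-n/\ell)\,k(\pi)/\ell,
$$

where $k(\pi)$ is the coefficient of $u^n$ in $\pi$. Given that the $u_i$ are distinct, $k(\pi)$ is uniform and independent of the data and of $\omega$. An interval of length $h$ contains at most $1+h\ell/(1-n/\ell)$ of the $\ell$ possible values of this expression.

We may intersect any interval with $[0,1]$. Averaged over $\pi$, its coverage probability is then at most its expected length plus $o(1)$. This proves the theorem. ∎

#### A.2.6 Proof of Proposition 5.1

Write $P_W$ for the weighted sample mean, and suppress the index $T$. Let $\psi$ be a vector-valued function with $|\psi|\le B$. Apply Proposition 3.2 and Lemma A.1(iii) to each coordinate and sum. This gives

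$$
\mathbb E\Big|\sum_iW_i\{\psi(Z_i)-P\psi\}\Big|^2\le n\,\mathbb ER^3 .
$$

Hence $g=P_W\nabla m(\vartheta^*)$ and $P_W\nabla^2m(\vartheta^*)-H$ are both $O_*(n^{-1/2})$.

With probability tending to one, the weighted Hessian is therefore at least $I/(2B)$ on the ball of radius $1/(4B^2)$ around $\vartheta^*$, and $4B|g|$ is smaller than this radius. By convexity, $\widehat\vartheta$ then exists, is unique, and satisfies $|\widehat\vartheta-\vartheta^*|\le2B|g|$. A Taylor expansion of the weighted score gives

$$
\widehat\vartheta_j-\vartheta_j^*=P_Wf+O_*(n^{-1}),\qquad f=-e_j^\top H^{-1}\nabla m(\vartheta^*;\cdot).
$$

The function $f$ depends on the data only through $T$, has mean zero, and is bounded by $B^2$. Theorem 3.3 applies to it.

Moreover, $\max_i|\widehat f(Z_i)-f(Z_i)|=O_*(n^{-1/2})$. As in (14), replacing $f$ by $\widehat f$ changes $V/n$ by $O_*(n^{-1/2})$. Since $\overline W\le R$, the remainder $O_*(n^{-1})$ changes the pivot by $O_*(n^{-1/2})$. We conclude as in the proof of Theorem 4.1(i). ∎

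#### A.2.7 Proof of Proposition 5.2

Let $\mathcal Z_t=\{z:|\rho'(x^\top\beta_t;y)|\le L_n\}$, and let $\mathcal A$ be the event that all observations lie in $\mathcal Z_T$.

Given $T$ and $\mathcal A$, the sample has density proportional to $q(T\mid\cdot)$ with respect to the $n$-fold product of $P'=P(\cdot\mid\mathcal Z_T)$. The proofs of Proposition 3.2 and Theorem 3.3(i) use only this form of the conditional law. Both results therefore hold conditionally on $(T,\mathcal A)$, for the target $\theta_T'=P'f_T$.

On $\mathcal A$, the bounds (7) hold with $L_nx_i$ in place of $x_i$. The proof of Lemma A.2 then gives $\mathbb E[R^C\mathbf 1_{\mathcal A}]\le n^{C'\sqrt\gamma}$ for large $n$. Also,

$$
\overline W\ge\frac{\operatorname{tr}Q}{nR}\ge\frac{1}{2R},
$$

because $\operatorname{tr}(I-Q)\le p\le n/2$. This replaces Lemma A.3. Since $\mathbb P(\mathcal A)\to1$, the proof of Theorem 4.1(i) applies to $\theta_T'$.

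Finally, $|\theta_T'-\theta_T|\le2B/n$ with probability tending to one, whereas $\widehat{\mathrm{se}}\ge\varepsilon/(\sqrt{2n}\,R)$. The difference between the two targets is therefore $o_P(\widehat{\mathrm{se}})$, and does not affect the limiting coverage. ∎
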